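# On the range of validity of Baxter–Ibragimov type theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the decay of the Verblunsky coefficients of a positive continuous function $w$ on the circle with the decay of the Fourier coefficients of $w$ and of $\log w$. We find all spaces $\ell^p(\nu)$, with $\nu$ non-decreasing and doubling, in which these conditions are equivalent. In particular, the natural interpolation between Baxter's theorem ($p=1$) and the theorems of Szegő and Ibragimov ($p=2$) fails in both directions for every $1<p<2$. Moreover, either sequence can belong to all $\ell^p$, $p>1$, while the other belongs to no $\ell^q$, $q<2$.

References: 20 items.

AMS Mathematics Subject Classification: 42C05, 42A16.

## Introduction

Let $\mu$ be a probability measure with infinite support on the unit circle $\mathbb T$, and let $\Phi_n$ be its monic orthogonal polynomials. On $\mathbb T$ the reversed polynomials $\Psi_n=z^n\overline{\Phi_n}$ obey the Szegő recursion
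$$\Psi_0=1,\qquad \Psi_{n+1}=\Psi_n-\alpha_nz^{n+1}\overline{\Psi_n}.\tag{1}$$
The numbers $\alpha_n$, $|\alpha_n|<1$, are the Verblunsky coefficients of $\mu$. The passage from $\alpha=(\alpha_n)$ to $\mu$ is a form of the nonlinear Fourier transform. If $d\mu=w\,dm$ is close to the normalized Lebesgue measure $m$, then to first order $\alpha_n$ is the $(n+1)$-th Fourier coefficient of $w$, and also of $\log w$.

Two classical theorems turn this approximation into an equivalence. Baxter's theorem [1], [2, Ch. 5] says that $\alpha\in\ell^1$ if and only if $d\mu=w\,dm$, where $w$ is positive and has an absolutely convergent Fourier series. By the Wiener–Lévy theorem, the latter means that $\widehat{\log w}\in\ell^1$. The strong Szegő theorem, in the form given by Ibragimov and Golinskii [3], [4], [2, Ch. 6], says that $\sum n|\alpha_n|^2<\infty$ if and only if $d\mu=w\,dm$ and $\sum|n||\widehat{\log w}(n)|^2<\infty$. In addition, by Szegő's theorem, both sequences are in $\ell^2$ whenever $w$ is positive and continuous.

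This raises the question of what happens for other exponents. Is $\alpha\in\ell^p$ equivalent to $\widehat{\log w}\in\ell^p$ for $1<p<2$, at least when $w$ is positive and continuous? Are the two theorems the cases $p=1$ and $p=2$ of the single statement
$$\sum n^{p-1}|\alpha_n|^p<\infty\quad\Longleftrightarrow\quad\sum|n|^{p-1}|\widehat{\log w}(n)|^p<\infty\ ?\tag{2}$$
To our knowledge, none of these implications had been proved or disproved for $1<p<2$.

The earlier results are of the following kinds. Baxter's theorem extends to $\ell^1$ with Beurling weights; see [2], [5], [6]. Geronimus [7] and L. Golinskii [8] related the decay of $\alpha$ to the smoothness of the spectral data. Mnatsakanyan [9] proved an $SU(2)$ version of Baxter's theorem. Alexis, Mnatsakanyan and Oganesyan [10] used periodic Legendre sequences to disprove several norm and Lipschitz estimates in $\ell^1$ and $\ell^2$; these are the counterexamples closest to ours. For $\alpha\in\ell^p$, $1<p<2$, there are nonlinear Hausdorff–Young inequalities, which go back to Christ and Kiselev [11] (see [12, Lecture 1] and [13]). They bound the size of the spectral data, but not the $\ell^p$ norm of its Fourier coefficients.

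The paper is arranged as follows. In § 1 we prove the equivalence for spaces contained in $\ell^1$, for $p=2$, and for spaces containing $\ell^2$ (Theorem 1). This part is essentially classical.

In § 2 we show that in every other space $\ell^p(\nu)$ both implications are false, even for continuous $w$ uniformly close to $1$ (Theorem 2). For $\nu_n=(1+n)^s$, $s\ge0$, the failure occurs exactly when
$$1<p<2,\quad 0\le s\le 1-1/p,\qquad\text{or}\qquad 2<p\le\infty,\quad 0<s\le1-1/p.$$
Thus both questions have negative answers, and (2) is true only for $p=1$ and $p=2$.

In § 3 we show that in the unweighted case no loss in the exponent helps (Theorem 3). Membership of one sequence in $\bigcap_{p>1}\ell^p$ gives the other no better exponent than $2$.

The mechanism is this. Appending a small block of coefficients to $\alpha$ changes $\log w$, to first order, by the Fourier series of the block multiplied by a unimodular function $U$. If our space is not contained in $\ell^1$, a preliminary perturbation of small norm lets us make $U$ oscillate on a large finite subgroup of $\mathbb T$. Then $U$ has large norm as a multiplier of $\ell^p$.

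We use the following notation. A *weight* is a positive continuous function $w$ on $\mathbb T$, and $\alpha(w)$ is the Verblunsky sequence of $w\,dm/\int w\,dm$. Throughout, $1\le p\le\infty$, $1/p+1/p'=1$, and
$$1=\nu_0\le\nu_1\le\cdots,\qquad \nu_{2n}\le C\nu_n .$$
Hence $\nu_{kn}\le Ck^\kappa\nu_n$ for some $\kappa$. The space $X=\ell^p(\nu)$ has norm $\|(\nu_{|n|}x_n)\|_{\ell^p}$. For a function $F$ on $\mathbb T$, we write $F\in X$ and $\|F\|_X$ in place of $\widehat F\in X$ and $\|\widehat F\|_X$. If $\nu\equiv1$, this function space is denoted by $A_p$, and $A=A_1$. The uniform norm is $\|\cdot\|_\infty$, and $Z_M$ is the group of $M$-th roots of unity.

## § 1. Equivalence of the decay conditions

**Theorem 1.** *Suppose that $X=\ell^p(\nu)$ satisfies one of the conditions*
$$\text{(I)}\ X\subseteq\ell^1,\qquad\text{(II)}\ p=2,\qquad\text{(III)}\ X\supseteq\ell^2 .$$
*Then for every weight $w$ the inclusions $\alpha(w)\in X$, $w\in X$ and $\log w\in X$ are equivalent.*

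We recall some standard facts [2, Ch. 1, 2]. For a weight $w$ put
$$\Psi=\Psi_w=\exp\Big(-\sum_{k\ge1}\widehat{\log w}(k)z^k\Big).$$
The functions $\Psi^{\pm1}$ are bounded, $w=c_w|\Psi|^{-2}$ with a constant $c_w$, and $\Psi_n\to\Psi$ in the disc. If $\int w\,dm=1$, the minimum of $\int|Q|^2w\,dm$ over polynomials of degree at most $n$ with $Q(0)=1$ equals $\prod_{k<n}(1-|\alpha_k|^2)$, and this product tends to $c_w$. Each $\alpha_n(w)$ is continuous under uniform convergence of weights.

Young's inequality and the doubling condition give
$$\|FG\|_X\le C\|F\|_{\ell^1(\nu)}\|G\|_X,\qquad \|F_1\cdots F_k\|_X\le Ck^\kappa\sum_i\|F_i\|_X\prod_{j\ne i}\|F_j\|_A .\tag{3}$$
In particular, multiplication by a smooth function is bounded on $X$.

The next lemma is a version of Moser's composition estimate [14].

**Lemma 1.** *Let $p=2$. Let $u,v\in X$ be real, with $u$ bounded and $v$ either bounded or equal to the conjugate function $\tilde u$. If $H\in C^\infty(\mathbb R^2)$ is bounded together with all its derivatives, then $H(u,v)\in X$.*

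*Proof.* Put $e_n(F)^2=\sum_{|k|\ge n}|\widehat F(k)|^2$. Then
$$\|F\|_X^2=e_0(F)^2+\sum_{n\ge1}(\nu_n^2-\nu_{n-1}^2)e_n(F)^2.\tag{4}$$
Fix an integer $r>\kappa$ and set
$$\omega_n^2=\sum_k\min(1,|k|/n)^{2r}\big(|\hat u(k)|^2+|\hat v(k)|^2\big).$$
Summing over dyadic ranges of $n/|k|$ gives $\sum(\nu_n^2-\nu_{n-1}^2)\omega_n^2<\infty$.

The de la Vallée Poussin means $u_n,v_n$ approximate $u,v$ in $L^2$ to within $C\omega_n$. By the Gagliardo–Nirenberg inequality, and by M. Riesz's theorem if $v=\tilde u$,
$$\|u_n^{(j)}\|_{L^{2r/j}}+\|v_n^{(j)}\|_{L^{2r/j}}\le C(n^r\omega_n)^{j/r},\qquad1\le j\le r.$$
The chain rule and Hölder's inequality give $\|H(u_n,v_n)^{(r)}\|_{L^2}\le Cn^r\omega_n$. Since $H$ is Lipschitz, $e_n(H(u,v))\le C\omega_n$. Now apply (4). ∎

*Proof of Theorem 1.* In case (III) all three inclusions always hold.

Consider case (II), and normalize $w$ so that $\int w\,dm=1$. If $Q(0)=1$, then $\int|Q|^2w\,dm=c_w+\int|Q-\Psi|^2w\,dm$. Minimizing over $Q$ shows that $\sum_{k\ge n}|\alpha_k|^2$ is comparable to $e_{n+1}(\Psi)^2$, uniformly in $n$. By (4), $\alpha\in X$ if and only if $\Psi\in X$. With $u=\log w$ we have
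$$\Psi=\sqrt{c_w}\,e^{-(u+i\tilde u)/2},\qquad w=c_w|\Psi|^{-2}.$$
Lemma 1, applied with suitable cut-offs, gives $u\in X\Rightarrow\Psi\in X\Rightarrow w\in X\Rightarrow u\in X$.

Consider case (I). We first note that holomorphic functions operate on $X$, by Calderón's argument [15, Ch. VI, § 5]. Let $F\in X$, and let $H$ be holomorphic in the $4r$-neighbourhood of $F(\mathbb T)$. Write $F=F_0+F_1$, where $F_0$ is a trigonometric polynomial and $\|F_1\|_A\le r$. Then
$$H(F)=\frac1{2\pi i}\oint_{|t|=2r}H(F_0+t)\sum_{k\ge0}t^{-k-1}F_1^k\,dt,$$
which belongs to $X$ by (3). Hence $w\in X$, $\log w\in X$ and $\Psi\in X$ are equivalent.

By Baxter's theorem, each of the inclusions in Theorem 1 implies $\alpha\in\ell^1$ and $\Psi^{\pm1}\in A$, so we may assume this. Then (1) gives $\sum\|\Psi_{n+1}-\Psi_n\|_A<\infty$. Summing (1), we get
$$-\widehat\Psi(k+1)=\sum_{j\ge0}\overline{\widehat{\Psi_{k+j}}(j)}\,\alpha_{k+j}.$$
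On sequences indexed by $k\ge N$, the backward shift $S$ is a contraction in both $\ell^1$ and $X$. The right-hand side has the form $(T+E)\alpha$, where $T=\sum_j\overline{\widehat\Psi(j)}S^j$. In both spaces
$$\|T^{-1}\|\le\|1/\Psi\|_A,\qquad\|E\|\le\sum_{n\ge N}\|\Psi_{n+1}-\Psi_n\|_A .$$
For large $N$ the operator $T+E$ is therefore invertible on both spaces. Thus $\alpha\in X$ if and only if $\Psi\in X$. ∎

## § 2. Failure of the equivalence

**Theorem 2.** *Suppose that $X=\ell^p(\nu)$ satisfies none of the conditions* (I)–(III). *Then there are weights $w_1,w_2$, uniformly as close to $1$ as we wish, such that*

(i) *$w_1\in X$ and $\log w_1\in X$, but $\alpha(w_1)\notin X$;*

(ii) *$\alpha(w_2)\in X$, but $w_2\notin X$ and $\log w_2\notin X$.*

For arbitrary measures we obtain the following statement.

**Corollary.** *Let $\nu_n=(1+n)^s$, $s\ge0$. The equivalence*
$$\alpha(\mu)\in X\quad\Longleftrightarrow\quad d\mu=w\,dm,\ \ \log w\in L^1,\ \ \log w\in X$$
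*holds for all $\mu$ if and only if $s>1-1/p$, or $(p,s)=(1,0)$, or $(p,s)=(2,1/2)$.*

*Proof.* In the first two cases $X\subseteq\ell^1$, so Baxter's theorem and Theorem 1 apply. The third case is the Golinskii–Ibragimov theorem. If $s<1-1/p$, the measure $\frac12(m+\delta_1)$, for which $\alpha_n=1/(n+2)$ [2, § 1.6], is a counterexample. If $s=1-1/p$ and $p\ne1,2$, Theorem 2 applies. ∎

We need some further known facts; see [2].

A weight $w$ is a *Bernstein–Szegő weight* (BS weight) if $\Psi_w$ is a polynomial. Then $\alpha_n=0$ and $\Psi_n=\Psi_w$ for $n\ge\deg\Psi_w$. Every finitely supported sequence in the open disc arises in this way. Taking Taylor polynomials of $\Psi_w$ shows that every smooth weight is a $C^\infty$ limit of BS weights. We put $U=U_w=\overline{\Psi_w}/\Psi_w$.

The Schur parameters $\gamma_n=f_n(0)$ of a function $f=f_0$ in the unit ball of $H^\infty$ are defined by
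$$f_n=\frac{\gamma_n+zf_{n+1}}{1+\bar\gamma_nzf_{n+1}}.$$
The first $d$ parameters depend only on the first $d$ Taylor coefficients.

Let $w$ be a BS weight, let $N\ge\deg\Psi_w$, and let $f$ be a function in the disc algebra with $\|f\|_\infty<1$. Khrushchev's formula [16], [2, § 9.2] states that the weight
$$w'=w\,\frac{1-|x|^2}{|1-x|^2},\qquad x=z^{N+1}Uf,\tag{5}$$
has Verblunsky coefficients $\alpha_0(w),\dots,\alpha_{N-1}(w),\gamma_0,\gamma_1,\dots$.

Our first step is to linearize the Schur algorithm for data that are small in the uniform norm, though possibly large in $\ell^1$. The proof combines dyadic splitting, as in [11], with the square function for equal intervals of Carleson and Córdoba [17].

**Lemma 2.** *There are absolute constants $c,C>0$ with the following property. Let $l\ge1$, and let $P$ be a polynomial of degree less than $2^l$ with $\|P\|_\infty\le\eta\le cl^{-4}$. Let $f_P$ be the function whose Schur parameters are the Taylor coefficients of $P$, and let $\gamma_n$ be the Schur parameters of $P$. Then*
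$$\text{(a)}\ \ \|f_P-P\|_\infty\le Cl^3\eta^2,\qquad\qquad\text{(b)}\ \ \Big\|\sum_{n<2^l}\gamma_nz^n-P\Big\|_\infty\le Cl^4\eta^2 .$$

*Proof.* Write $P=\sum\beta_nz^n$ and fix $z\in\mathbb T$. The recursion for $z^nf_n$ gives $f_P(z)=T_{12}/T_{22}$, where
$$T=(I+Y_0)\cdots(I+Y_{2^l-1}),\qquad Y_n=\begin{pmatrix}0&\beta_nz^n\\ \overline{\beta_nz^n}&0\end{pmatrix}.$$
Let $L=2^k$, $0\le k\le l$, and put $D(y)=\sum_{n<L}y^n$. The block sums
$$s_{k,j}=\sum_{jL\le n<(j+1)L}\beta_nz^n$$
are the Fourier coefficients, at the points $jL$, of the function $y\mapsto P(zy)\overline{D(y)}$. Averaging this function over rotations by $Z_L$ does not change these coefficients. The average is bounded by $C\eta l$, because $L^{-1}\sum_{\zeta\in Z_L}|D(\zeta y)|\le C(k+1)$. Bessel's inequality gives
$$\sum_j|s_{k,j}|^2\le\tau:=C\eta^2l^2 .$$

Write the product over the $j$-th block as $I+S_{k,j}+E_{k,j}$, where $S_{k,j}$ is the sum of the $Y_n$ in the block. Then $\|S_{k,j}\|=|s_{k,j}|$. When two adjacent blocks are merged, the new remainder is
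$$E'+E''+(S'+E')(S''+E'').$$
Therefore the numbers $r_k=\sum_j\|E_{k,j}\|$ satisfy
$$r_0=0,\qquad r_{k+1}\le r_k+\tau+r_k^2 .$$
If $4l^2\tau\le1$, induction gives $r_k\le2k\tau$. Hence $T_{12}=P(z)+O(l\tau)$ and $T_{22}=1+O(l\tau)$. This proves (a), and we have used only that $\eta l^2$ is small.

Let $\Pi$ be truncation to degrees less than $2^l$. Its norm in the uniform metric is at most $Cl$. By (a), for small $c$ the continuous map
$$Q\mapsto P-\Pi(f_Q-Q)$$
sends the ball $\{\deg Q<2^l,\ \|Q\|_\infty\le2\eta\}$ into itself. By Brouwer's theorem it has a fixed point $Q$. Then $\Pi f_Q=P$, so $f_Q$ and $P$ have the same first $2^l$ Schur parameters. Thus $Q=\sum_{n<2^l}\gamma_nz^n$, and $Q-P=-\Pi(f_Q-Q)$ gives (b). ∎

We now introduce the preliminary perturbation. Fix a BS weight $w^\circ$, with associated $\Psi^\circ$, $U^\circ$, $\alpha^\circ$. Let $M>\deg\Psi^\circ$ and $0<\varepsilon\le1/10$. Let $\varphi$ be a real trigonometric polynomial of degree less than $M$ with $\|\varphi\|_\infty\le1$. Let $a=(a_j)_{j\ge1}$ be a finitely supported non-negative sequence with sum $1$. Put
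$$B(z)=\sum_ja_jz^{4Mj}.$$
Then $\varphi B$ is a polynomial in $z$ that vanishes at $0$. Let $V$ be the $M$-th partial Fourier sum of $\overline{U^\circ}$, and put
$$\delta=\|\varphi\|_A^2\max_ja_j+\|V-\overline{U^\circ}\|_\infty .$$

**Lemma 3.** *If $\delta$ is sufficiently small, there is a BS weight $w$ such that*
$$\sum_n(\alpha_n(w)-\alpha_n^\circ)z^{n+1}=-i\varepsilon\varphi VB,\qquad\|\log w-\log w^\circ\|_\infty\le6\varepsilon+C\delta,$$
*and, with $\delta'(z)=\delta+\sum_ja_j|z^{4Mj}-1|$,*
$$\frac w{w^\circ}=\operatorname{sech}2\varepsilon\varphi+O(\delta'),\qquad\frac{U_w}{U^\circ}=\operatorname{sech}2\varepsilon\varphi-i\tanh2\varepsilon\varphi+O(\delta').$$
*The constants depend only on $w^\circ$.*

*Proof.* The spectrum of $\varphi V$ lies in $(-2M,2M)$. So the new coefficients form disjoint blocks, indexed by $j$, beyond the support of $\alpha^\circ$. The sum of their moduli in the $j$-th block is at most $Ca_j\|\varphi\|_A\le C\sqrt\delta$. They therefore lie in the disc and define a polynomial $\Psi$ through (1). Put $w=w^\circ|\Psi^\circ/\Psi|^2$.

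Fix $z\in\mathbb T$. Each step of (1) is a real-linear map of $\mathbb C$. The composition of the steps in the $j$-th block differs from
$$\xi\mapsto\xi+i\varepsilon a_j\varphi Vz^{4Mj}\bar\xi$$
by a map of norm $O(a_j^2\|\varphi\|_A^2)$. It therefore differs by $O(a_j\delta)$ from $\exp(\varepsilon a_j\varphi z^{4Mj}\mathcal J)$, where $\mathcal J\xi=i\overline{U^\circ}\,\bar\xi$.

These exponentials have norms at most $e^{\varepsilon a_j}$. So the composition of all the blocks is within $e^\varepsilon-1+C\delta$ of the identity, which gives the bound for $\log w$. It is also within $C\delta'$ of $\exp(\varepsilon\varphi\mathcal J)$. Since $\mathcal J^2=I$ and $\mathcal J\Psi^\circ=i\Psi^\circ$, we obtain
$$\Psi/\Psi^\circ=\cosh\varepsilon\varphi+i\sinh\varepsilon\varphi+O(\delta').$$
The last two formulas follow. ∎

For a function $G$ on $Z_M$ we write $G_r=M^{-1}\sum_{\zeta\in Z_M}G(\zeta)\zeta^{-r}$. A function $\sigma:Z_M\to\{\pm1\}$ has the *Fejér interpolant*
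$$\varphi(z)=\sum_{\zeta\in Z_M}\sigma(\zeta)M^{-2}\Big|\sum_{n<M}(z\bar\zeta)^n\Big|^2=\sum_{|n|<M}\Big(1-\frac{|n|}M\Big)\sigma_nz^n .$$
It is real and equals $\sigma$ on $Z_M$. It satisfies $\|\varphi\|_\infty\le1$ and $\|\varphi\|_A\le\sqrt M$.

When $J$ is a power of two, $\rho_J$ denotes the Rudin–Shapiro polynomial [18]. It has degree $J-1$ and coefficients $\pm1$, and $\|\rho_J\|_\infty\le\sqrt{2J}$.

For the rest of this section $X$ is as in Theorem 2. Thus $p\ne2$ and $X\not\subseteq\ell^1$. Either $\nu$ is unbounded, or $\nu$ is bounded and $p<2$. In the second case we may assume that $\nu\equiv1$. Define
$$d_1(w,v)=\|\log w-\log v\|_\infty+\|\log w-\log v\|_X+\|w-v\|_X,\qquad\mathcal N_1(w)=\|\alpha(w)\|_X,$$
$$d_2(w,v)=\|\log w-\log v\|_\infty+\|\alpha(w)-\alpha(v)\|_X,\qquad\mathcal N_2(w)=\min(\|w\|_X,\|\log w\|_X).$$
Both $\mathcal N_i$ are lower semicontinuous under uniform convergence of $\log w$.

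**Lemma 4.** *Let $i\in\{1,2\}$, $0<\varepsilon\le1/10$ and $R>0$, and let $w^\circ$ be a BS weight. There are a BS weight $w$ with $d_i(w,w^\circ)<7\varepsilon$ and a polynomial $b$ such that, for both $F=U_w$ and $F=wU_w$,*
$$\|b\|_{A_p}>R\|Fb\|_{A_p}\ \ \text{if } i=1,\qquad\qquad\|Fb\|_{A_p}>R\|b\|_{A_p}\ \ \text{if } i=2 .$$

*Proof.* Let $M$ be a large power of two. Let $\sigma(e^{2\pi in/M})$ be the $n$-th coefficient of $\rho_M$, and let $\varphi$ be the Fejér interpolant of $\sigma$. Since $X\not\subseteq\ell^1$, we can choose $a$, after $M$, with $\|a\|_X$ arbitrarily small. Note that $\max a_j\le\|a\|_X$ and $\|B\|_X\le C_M\|a\|_X$.

If $i=2$, take the weight given by Lemma 3. We can arrange that $\delta\le M^{-2}$ and, by (3), that $d_2(w,w^\circ)<7\varepsilon$.

If $i=1$, take the weight $w=w^\circ e^h$, where $h=2\varepsilon\varphi\operatorname{Im}B$. Then $\Psi_w=\Psi^\circ e^{i\varepsilon\varphi B}$, so on $Z_M$ we have $w=w^\circ$ and $U_w=U^\circ e^{-2i\varepsilon\sigma}$. Also
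$$\|h\|_\infty\le2\varepsilon,\qquad\|h\|_A\le2\sqrt M,\qquad\|h\|_X\le C_M\|a\|_X .$$
By (3), $\|e^h-1\|_X\le C_M\|h\|_X$. So $d_1(w,w^\circ)<7\varepsilon$ when $\|a\|_X$ is small. Replace $w$ by a BS weight sufficiently close to it in $C^\infty$.

In both cases, on $Z_M$,
$$F=F^\circ u+O(M^{-2}),\qquad u=\cos\vartheta-i\sigma\sin\vartheta .$$
Here $\vartheta\in(0,\pi/2)$ depends only on $\varepsilon$. The function $F^\circ$ is $U^\circ$ or a constant multiple of $w^\circ U^\circ$, and does not depend on $M$.

Put $[G]=\|(G_r)_{0\le r<M}\|_{\ell^p}$. Young's inequality on $Z_M$ gives
$$[HG]\le\min\big(\|H\|_A,\ M\max_{Z_M}|H|\big)[G].$$
Since $(F^\circ)^{\pm1}\in A$, it follows that
$$C^{-1}[uG]-CM^{-1}[G]\le[FG]\le C[uG]+CM^{-1}[G],\tag{6}$$
with $C$ independent of $M$.

We have $|\sigma_r|\le\sqrt{2/M}$ and $\sum|\sigma_r|^2=1$. Take $G^\circ=1$ if $p<2$, and $G^\circ=\sigma$ if $p>2$. Then
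$$[\sigma G^\circ]\ge(M/2)^{|1/p-1/2|}[G^\circ],$$
so $[u^{\pm1}G^\circ]/[G^\circ]\to\infty$ as $M\to\infty$. Put $G=\bar uG^\circ$ if $i=1$, and $G=G^\circ$ if $i=2$. By (6), for large $M$ we have $[G]>R[FG]$ or $[FG]>R[G]$, respectively.

Extend $G$ from $Z_M$ to a polynomial. Let $\Delta(t)=\max(0,1-|t-1|)$, and put
$$\Delta_K(z)=\sum_k\Delta(k/K)z^{Mk}.$$
For smooth $H$, the coefficient of $H\Delta_K$ at $Mk+r$ is
$$\sum_n\widehat H(Mn+r)\,\Delta\big((k-n)/K\big).$$
This differs from $H_r\Delta(k/K)$ by a sequence of $\ell^p$ norm $O(K^{1/p-1})$. Hence $\|H\Delta_K\|_{A_p}/\|\Delta_K\|_{A_p}\to[H]$ as $K\to\infty$. It remains to take $b=G\Delta_K$ with $K$ large. ∎

**Lemma 5.** *Let $i\in\{1,2\}$. Every $d_i$-neighbourhood of a BS weight $w^\circ$ contains BS weights with arbitrarily large $\mathcal N_i$.*

*Proof.* Take $w$ and $b$ from Lemma 4, and write $U=U_w$. Normalize $b$ so that $\|b\|_{A_p}=\varepsilon R$ if $i=1$, and $\|b\|_{A_p}=\varepsilon$ if $i=2$.

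Let $Q$ be a large fixed integer, and let $N\to\infty$ through powers of two. Put $J=1$ if $\nu$ is unbounded, and $J=N$ if $\nu\equiv1$. Define
$$P=\nu_N^{-1}J^{-1/p}\,b(z)\rho_J(z^Q),\qquad\eta=\sqrt2\,\|b\|_\infty\nu_N^{-1}J^{1/2-1/p}.$$
Then $\|P\|_\infty\le\eta$. If $l$ is the least positive integer with $2^l>\deg P$, then $l^4\eta\to0$ in both cases. So Lemma 2 applies for large $N$. Below, $C$ and the implied constants do not depend on $N$.

Let $\|H\|_W$ be the $X$-norm of the part of $H$ with frequencies in $W=[N-Q,N+JQ]$. If $J=1$, then $W$ has a fixed number of points. If $J=N$, we can use Hölder's inequality and Parseval's identity. In either case
$$\|H\|_W\le C\eta^{-1}\|H\|_\infty .\tag{7}$$

For large $Q$, for $N\ge2Q$ and for $F\in\{\bar z,U,wU\}$, we claim that
$$c_0\|Fb\|_{A_p}\le\|z^{N+1}FP\|_W\le\|z^{N+1}FP\|_X\le C_0\|Fb\|_{A_p},\tag{8}$$
where $c_0,C_0>0$ depend only on $\nu$. Indeed, $z^{N+1}FP=Fb\cdot T$, where
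$$T=\nu_N^{-1}J^{-1/p}z^{N+1}\rho_J(z^Q)$$
has bounded norm in $X$. The part of $Fb$ with frequencies in $(-Q/2,Q/2)$ produces $J$ disjoint translates inside $W$, where $\nu_n$ is comparable to $\nu_N$. The rest of $Fb$ has arbitrarily small norm in $\ell^1(\nu)$ when $Q$ is large, and its contribution is controlled by (3). This proves (8).

*Case $i=1$.* Define $w'$ by (5) with $f=P$. Then
$$\log w'-\log w=2\operatorname{Re}\sum_{k\ge1}\frac{x^k}k-\sum_{k\ge1}\frac{|x|^{2k}}k,\qquad w'-w=2w\operatorname{Re}\sum_{k\ge1}x^k.\tag{9}$$
A monomial of degree $k$ in $x,\bar x$ is a product of at most $k$ factors $U^{\pm1}$ and a trigonometric polynomial. This polynomial is bounded by $\eta^k$, has degree at most $CkN$, and has at most $CkJ$ non-zero coefficients. Estimating as in (7) and using (3), we bound the $X$-norm of the monomial by $C^k\eta^{k-1}$.

The nonlinear terms in (9) therefore contribute $O(\eta)$. By (8),
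$$d_1(w',w)\le4C_0\varepsilon+o(1).$$
On the other hand, Lemma 2(b) gives, uniformly on $\mathbb T$,
$$\sum_{n<2^l}\alpha_{N+n}(w')z^{N+n}=z^NP+O(l^4\eta^2).$$
By (7) and (8), $\mathcal N_1(w')\ge c_0\varepsilon R-o(1)$. We then approximate $w'$ in $C^\infty$ by a BS weight and use lower semicontinuity.

*Case $i=2$.* Define $w'$ by (5) with $f=f_P$. This is a BS weight, and $\alpha(w')-\alpha(w)$ is the coefficient sequence of $z^NP$. By (8),
$$d_2(w',w)\le C_0\varepsilon+o(1).$$
By Lemma 2(a), uniformly on $\mathbb T$,
$$\log w'=\log w+2\operatorname{Re}(z^{N+1}UP)+O(l^3\eta^2),$$
$$w'=w+2\operatorname{Re}(z^{N+1}wUP)+O(l^3\eta^2).$$
The $W$-norms of $w$ and $\log w$ tend to zero, since these functions are smooth. For $F=U$ or $F=wU$, the coefficients of $\overline{z^{N+1}FP}$ on $W$ are bounded by $\eta\sum_{k\le-N}|\widehat F(k)|$. So its $W$-norm also tends to zero. Now (7) and (8) give $\mathcal N_2(w')\ge c_0\varepsilon R-o(1)$.

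In both cases we choose first $\varepsilon$ small, then $R$ large, and finally $N$ large. ∎

*Proof of Theorem 2.* Fix $i$, put $v_0=1$, and choose a small $\varepsilon_1>0$. Given a BS weight $v_{n-1}$ and $\varepsilon_n$, Lemma 5 provides a BS weight $v_n$ with
$$d_i(v_n,v_{n-1})<\varepsilon_n,\qquad\mathcal N_i(v_n)>n .$$
By lower semicontinuity we can choose $0<\varepsilon_{n+1}\le\varepsilon_n/2$ so that $\mathcal N_i(v)>n$ whenever $\|\log v-\log v_n\|_\infty\le2\varepsilon_{n+1}$.

The sequence $\log v_n$ converges uniformly. Denote its limit by $\log w_i$. Then $\mathcal N_i(w_i)=\infty$, while Fatou's lemma gives $d_i(w_i,1)\le2\varepsilon_1$. ∎

## § 3. Loss of summability

In the unweighted case, Szegő's theorem and Parseval's identity place all three sequences in $\ell^2$. This exponent cannot be improved, even when one of the sequences is almost summable.

**Theorem 3.** *There are weights $w_1,w_2,w_3$, uniformly as close to $1$ as we wish, such that*

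(i) *$\log w_1$ and $w_2$ belong to $A_p$ for all $p>1$, but neither $\alpha(w_1)$ nor $\alpha(w_2)$ belongs to $\ell^q$ for any $q<2$;*

(ii) *$\alpha(w_3)\in\ell^p$ for all $p>1$, but neither $w_3$ nor $\log w_3$ belongs to $A_q$ for any $q<2$.*

We use a phase that is an average of independent terms, as in converses of the Wiener–Lévy theorem [19]. The lower bound for the $A_q$ norm comes from localizing to short arcs on which the phase is nearly affine (here, nearly constant); this device is used in [20].

Fix $p,q\in(1,2)$ and an even integer $k$ with
$$k(1/q-1/2)>2p'+1 .$$
Let $\lambda\to\infty$. Choose distinct primes $M_1,\dots,M_k\in[\lambda,2\lambda]$, and put $M=M_1\cdots M_k$.

Let $\sigma^{(j)}(e^{2\pi in/M_j})$ be the Legendre symbol of $n$ modulo $M_j$, with the value at $n=0$ changed to $1$. This function has mean $1/M_j$. By the formula for Gauss sums, its discrete Fourier coefficients are at most $2M_j^{-1/2}$ in modulus. Let $\varphi_j$ be its Fejér interpolant. Put
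$$\varphi(z)=\frac1k\sum_{j}\varphi_j(z^{M/M_j}),\qquad\sigma(\zeta)=\prod_j\sigma^{(j)}(\zeta^{M/M_j}),\quad\zeta\in Z_M .$$
Then $\deg\varphi<M$, $\|\varphi\|_\infty\le1$ and $\|\varphi\|_A\le\sqrt{2\lambda}$. The map $\zeta\mapsto(\zeta^{M/M_j})_j$ is an isomorphism of $Z_M$ onto $\prod Z_{M_j}$, so $|\sigma_r|\le2^kM^{-1/2}$.

Let $K=\lceil\lambda^{2p'}\rceil$, and define $B$ as in § 2 with $a_1=\dots=a_K=1/K$. Then $\|B\|_A=1$ and $\|B\|_{A_p}\le\lambda^{-2}$. Consequently
$$\|\varphi B\|_{A_p}\to0,\qquad\big\||\varphi B|^2\big\|_{A_p}\to0,\qquad\|\varphi\|_A^2\max a_j\to0.\tag{10}$$
Finally, put
$$\tau=\frac1{MK^2},\qquad\Omega=\{\zeta e^{it}:\ \zeta\in Z_M,\ |t|\le\tau\}.$$
On $\Omega$ we have $|z^{4Mj}-1|\le4/K$ for $j\le K$. By Bernstein's inequality, $|\varphi(\zeta e^{it})-\varphi(\zeta)|\le K^{-2}$ there.

**Lemma 6.** *Let $H$ be analytic near $0$ with $H^{(k)}(0)\ne0$, and let $\varepsilon>0$ be sufficiently small. Suppose that smooth functions $F_\lambda$ satisfy $F_\lambda=H(\varepsilon\varphi)+o(1)$ uniformly on $\Omega$. Then $\lambda^{-1}\|F_\lambda\|_{A_q}\to\infty$.*

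*Proof.* Consider the functional
$$\Lambda(F)=\frac1{2\tau M}\sum_{\zeta\in Z_M}\sigma(\zeta)\int_{-\tau}^\tau F(\zeta e^{it})\,dt .$$
On $Z_M$ the signs $\sigma^{(j)}(\zeta^{M/M_j})$ are independent, and their means tend to zero. Therefore
$$\Lambda(F_\lambda)\to2^{-k}\sum_{s\in\{\pm1\}^k}s_1\cdots s_k\,H\Big(\frac\varepsilon k(s_1+\dots+s_k)\Big).$$
As $\varepsilon\to0$, this limit equals $(\varepsilon/k)^kH^{(k)}(0)+o(\varepsilon^k)$. So it is non-zero for small $\varepsilon$.

On the other hand, $\Lambda(z^n)=\sigma_{-n}\,\dfrac{\sin n\tau}{n\tau}$. Hölder's inequality gives
$$|\Lambda(F)|\le CM^{-1/2}\tau^{-1/q'}\|F\|_{A_q}\le CM^{1/2-1/q}K\|F\|_{A_q}.$$
Hence $\|F_\lambda\|_{A_q}\ge c\lambda^{k(1/q-1/2)-2p'}$ for large $\lambda$, and the exponent exceeds $1$. ∎

*Proof of Theorem 3.* Fix a BS weight $w^\circ$ and a sufficiently small $\varepsilon>0$. For each of the three examples, we shall find BS weights whose logarithms are uniformly within $O(\varepsilon)$ of $\log w^\circ$. As $\lambda\to\infty$, the sequence required to lie in $\ell^p$ will change by $o(1)$ in $\ell^p$, and the relevant $\ell^q$ norms will tend to infinity.

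For $w_3$, take the weight $w$ of Lemma 3. By (10), $\delta\to0$ and $\|\alpha(w)-\alpha^\circ\|_{\ell^p}\to0$. Uniformly on $\Omega$,
$$w/w^\circ=\operatorname{sech}2\varepsilon\varphi+o(1).$$
The derivatives of positive even order of $\operatorname{sech}2t$ and $\log\operatorname{sech}2t$ at $0$ are non-zero multiples of the Euler and tangent numbers, so they do not vanish. By Lemma 6, the $A_q$ norms of $w/w^\circ$ and $\log w-\log w^\circ$ tend to infinity. Since $1/w^\circ\in A$, so do those of $w$ and $\log w$.

For $w_1$ put $g(t)=e^t$, and for $w_2$ put $g(t)=1/(1-t)$. Consider the weight
$$w=w^\circ|g(i\varepsilon\varphi B)|^{-2},\qquad\Psi_w=\Psi^\circ g(i\varepsilon\varphi B).$$
By (10), $\|\log w-\log w^\circ\|_{A_p}\to0$ in the first case, and $\|w-w^\circ\|_{A_p}\to0$ in the second. With $U=U_w$ we have, uniformly on $\Omega$,
$$U^\circ\overline U=H(\varepsilon\varphi)+o(1),\tag{11}$$
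where $H(t)=e^{2it}$ or $H(t)=(1+it)/(1-it)$, respectively. In both cases $H^{(k)}(0)\ne0$. Bernstein's inequality gives $\|U\|_{C^2}\le C(MK)^2$. Replacing $w$ by a sufficiently close BS weight preserves all these properties.

Let $n=(MK)^5$, and let $S$ be the $n$-th partial Fourier sum of $\overline U$. Then
$$\|US-1\|_A\le\|U\|_A\|S-\overline U\|_A\le C(MK)^4/n\to0 .$$
Define $w'$ by (5), with any $N\ge\deg\Psi_w$ and with
$$f=P=\lambda^{-1}z^nS .$$
For large $\lambda$ we have $\|P\|_\infty\le\|x\|_A\le2/\lambda$. By (9), $\|\log w'-\log w\|_A\to0$. In the second case $\|w\|_{A_p}$ is bounded, so also $\|w'-w\|_{A_p}\to0$.

Since $\deg P\le2n$, Lemma 2(b) applies with $l=O(\log\lambda)$. It gives
$$\Gamma:=\sum_{j<2^l}\alpha_{N+j}(w')z^j=P+O(\lambda^{-2}\log^4\lambda).$$
By (11), the functions $F_\lambda=\lambda U^\circ z^{-n}\Gamma$ satisfy the hypothesis of Lemma 6. Therefore
$$\|\alpha(w')\|_{\ell^q}\ge\|\Gamma\|_{A_q}\ge\frac{\|F_\lambda\|_{A_q}}{\lambda\|U^\circ\|_A}\to\infty .$$
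Approximate $w'$ in $C^\infty$ by a BS weight, using lower semicontinuity as before.

Now repeat the induction from the proof of Theorem 2, with exponents $p_n\downarrow1$ and $q_n\uparrow2$ at the $n$-th step. For fixed $p>1$, the increments of the sequence required to lie in $\ell^p$ are summable in $\ell^p$, since $\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^{p_n}}$ for large $n$. For fixed $q<2$, the relevant $\ell^q$ norms of the limit dominate its $\ell^{q_n}$ norms for large $n$, and these exceed $n$. ∎
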